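# Closed forms, branching and algebraic relations: rescaling and time-translation in second order equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which algebraic second order equations invariant under time-translation and rescaling can be integrated explicitly. Leave aside the constant solutions and those of the form $\lambda/(t-t_0)$. Then either all solutions have one of six closed forms, or every solution has infinitely many branches and cannot be constructed from single-valued meromorphic functions by algebraic operations, linear differential equations and abelian functions. In the second case any algebraic dependence among solutions, of one equation or of several, is caused by a relation with constant coefficients between two of them. We give a sharp bound for the number of solutions so related. For two-dimensional homogeneous quadratic systems we list all the explicit cases and all the relations.

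## 1. Second order equations with the symmetries of time-translation and rescaling

A second order equation which admits $G_1=\partial_t$ and $G_2=-t\partial_t+x\partial_x$ can be written as
$$\ddot x+x^3f(\dot x/x^2)=0. \tag{1.1}$$
The symmetries reduce it to quadratures, but the quadratures still have to be inverted. Leach, Cotsakis and Flessas [1] did this for selected linear and quadratic $f$ and obtained implicit formulae in other cases. We treat every algebraic $f$. Some restriction is needed, since any analytic function with nonconstant $\dot x/x^2$ satisfies (1.1) for a suitable $f$.

With $u=\dot x/x^2$ and $F=f+2u^2$ the equation becomes
$$\dot x=ux^2,\qquad \dot u=-xF(u). \tag{1.2}$$
We call the solutions with constant $u$ *radial*. They are constant or of the form $\lambda/(t-t_0)$. We assume that $F\not\equiv0$, since otherwise there are no others. For a nonradial solution
$$\ddot u+r\dot u^2=0,\qquad r=\frac{u-F_u}{F}. \tag{1.3}$$
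Conversely a nonconstant solution of (1.3) gives the solution $x=-\dot u/F$ of (1.1). The inverse function $t=T(u)$ satisfies $T_{uu}=rT_u$.

More generally let $z$ and $r$ be meromorphic functions on a compact Riemann surface $C$ of genus $g$, with $z$ nonconstant. The nonconstant local solutions of
$$T_{zz}=rT_z \tag{1.4}$$
differ by maps $T\mapsto aT+b$. They are the *affine coordinates* of an *affine structure* on $C$. Any nonconstant meromorphic function can replace $z$, with a new $r$, and structures pull back to finite covers. A local inverse of an affine coordinate is called a *motion*. The nonradial solutions of (1.1) correspond one to one to the motions on the Riemann surface of $f$, with $z=u$. This description is standard; see Guillot [2, Example 26] and Abate and Tovena [3].

Let $w$ be a local parameter at a point of $C$. We write $m$ for the order of the pole of $T_{ww}/T_w$ there and $\mu-1$ for its residue, and call $\mu$ the *exponent*. The point is *singular* if $m>0$, and $M$ denotes the sum of all the $m$. The residue theorem gives
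$$\sum(1-\mu)=2-2g. \tag{1.5}$$
Pulling back with ramification index $e$ multiplies $\mu$ by $e$. When $m\ge2$ it also multiplies $m-1$ by $e$.

The structure is *additive* if $T_z$ is algebraic in $z$, and then we put $s=T$. It is *multiplicative* if $T_z/T$ is algebraic for some affine coordinate, and then we put $s=\log T$. Its *rank* $\rho$ is one in these two cases and two otherwise. It is *explicit* if, for such an $s$, one of the functions $s$, $e^{\lambda s}$ ($\lambda\ne0$) or $\wp(s)$ (for some lattice) is algebraic in $z$. Every solution of (1.1) is then an algebraic function of $t$ and of one of
$$\tau,\quad e^{\lambda\tau},\quad \wp(\tau),\quad \log\tau,\quad \tau^\lambda,\quad \wp(\log\tau),\qquad \tau=k_1t+k_2. \tag{1.6}$$
A structure shares each of these properties with its pull-backs. It is both additive and multiplicative exactly when $T$ is algebraic, and then it is explicit.

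To show that no other closed forms occur we allow a wide class of constructions. All differential fields below consist of meromorphic functions on a disc, which may be shrunk, and contain $\mathbb C(t)$. Let $K_0$ be the field of all functions meromorphic in the whole plane. A field, or any of its elements, is *accessible* if the field is reached from $K_0$ by finitely many extensions, each of which is finite algebraic or strongly normal in the sense of Kolchin [4, Ch. VI]. This permits quadratures, exponentials, linear equations of any order and abelian functions. Starting from $\mathbb C(t)$ instead of $K_0$ gives the classical functions of Umemura [5].

Two nonradial solutions are *related* if their functions $u$ are algebraically dependent over $\mathbb C$.

**Theorem.**

1. *If (1.1) is not explicit, every nonradial solution has infinitely many branches and is inaccessible.*

2. *Let $x_1,\dots,x_n$ be nonradial solutions of equations (1.1), equal or different, which are not explicit and have ranks $\rho_1,\dots,\rho_n$. Let $K$ be a differential field over which no $x_i$ is algebraic, for instance any accessible field. Then*
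$$\operatorname{trdeg}_K K(x_1,\dot x_1,\dots,x_n,\dot x_n)=\rho_1+\dots+\rho_n \tag{1.7}$$
*unless $\Phi_{ij}(u_i,u_j)=0$ for some $i\ne j$. Here $\Phi_{ij}$ is a nonzero polynomial over $\mathbb C$ which depends only on the two equations. The same holds with $x_i,\dot x_i,u_i$ evaluated at any nonconstant $\tau_i\in K$, provided that no $x_i(\tau_i)$ is algebraic over $K$.*

3. *If (1.1) is not explicit, each nonradial solution is related to at most $\frac{10}{3}(2g-2+M)$ solutions of the same equation, itself included. The constant $\frac{10}3$ is optimal.*

In rank one, part 2 is in substance the theory of autonomous first order equations due to Rosenlicht [6], Hrushovski and Itai [7] and Noordman, van der Put and Top [8]. The new case is rank two, which is the generic one. Theorems of this Ax–Lindemann type are known for Schwarzian equations [9, 10]. They require an associated Riccati equation to have no algebraic solution, and this fails for every affine structure. In order two, independence theorems are known for Poizat equations [11], classical Lotka–Volterra systems [12] and generic planar vector fields [13].

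## 2. Explicit integration on the sphere

Let $C$ be the sphere, as it is when $f$ is rational. We begin with two tests.

The structure is additive exactly when all its poles are simple and all its exponents are rational. Let $q$ be their least common denominator. Then $dT$ is meromorphic on a cyclic cover of degree $q$, and a deck transformation multiplies it by $e^{2\pi i/q}$. The rational span of its periods is therefore a vector space over $\mathbb Q(e^{2\pi i/q})$.

If $e^{\lambda T}$ is algebraic, $dT$ has poles, all simple, and this span has dimension one over $\mathbb Q$. If $\wp(T)$ is algebraic, $dT$ is holomorphic and the dimension is two. So an explicit additive structure with transcendental $T$ satisfies
$$\min\mu=0,\ \ q\le2\qquad\text{or}\qquad \min\mu>0,\ \ q\in\{1,2,3,4,6\}. \tag{2.1}$$

For the second test observe that the functions $y=T/T_z$ are the solutions of
$$y_z+ry=1. \tag{2.2}$$
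If (2.2) has an algebraic solution, the mean of its conjugates is a solution meromorphic on $C$. This is true in any genus. A multiplicative structure thus has a meromorphic vector field $y\partial_z=T\partial_T$, and (2.2) holds in every local parameter.

Compare leading terms in (2.2). Where $m\ge2$ the field has a zero of order $m$. Elsewhere either it has a simple zero, or $\mu$ is a positive integer and the field has order $1-\mu$. On the sphere the orders have sum two. Hence:

*If $M\ge3$, a multiplicative structure has a simple pole whose exponent is an integer $n\ge2$.*

For $M\le3$ a Möbius transformation of $z$ leaves three cases.

### 2.1 A) $M\le2$

Here $T=z^\mu$, $\log z$ or $e^z$. All are explicit.

### 2.2 B) $M=3$ with a multiple pole

Now
$$T_z=e^{z^2}\qquad\text{or}\qquad T_z=z^{\mu-1}e^z,\quad \mu\ne1. \tag{2.3}$$
These are not additive. By the second test the rank is two unless $\mu$ is an integer $n\ge2$. In that case $T=e^z\Pi(z)$ with $\Pi$ a polynomial of degree $n-1$, and the rank is one. The form $ds=dz+d\Pi/\Pi$ has a nonzero residue, so $s$ is not algebraic. It also has a double pole, so neither $e^{\lambda s}$ nor $\wp(s)$ is algebraic. None of (2.3) is explicit.

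### 2.3 C) Three simple poles

In this case
$$T_z=z^{\mu_1-1}(1-z)^{\mu_2-1},\qquad \mu_1+\mu_2+\mu_3=1,\qquad \mu_i\ne1. \tag{2.4}$$
Suppose that one exponent, say $\mu_2$, is an integer $n\ge2$, and integrate term by term. A logarithm appears exactly when $\mu_1$ and $\mu_3$ are both nonpositive integers. Otherwise $T=z^{\mu_1}\Pi(z)$, where $\deg\Pi=n-1$ and $\Pi(0)\ne0$. For rational $\mu_1$ this is algebraic. For irrational $\mu_1$ the form $ds=\mu_1dz/z+d\Pi/\Pi$ has incommensurable residues, so the structure has rank one and is not explicit.

If no exponent is a positive integer, the structure is not multiplicative. Its rank is then two unless all the exponents are rational. In every case still undecided the structure is additive with transcendental $T$, and (2.1) applies.

We conclude that, up to order, an explicit structure with $M=3$ has the exponents
$$(\mu_1,n,\mu_3),\quad n=2,3,\dots,\quad \mu_1,\mu_3\in\mathbb Q\ \text{ not both in }\{0,-1,-2,\dots\}, \tag{2.5}$$
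or
$$(0,\tfrac12,\tfrac12),\quad(\tfrac13,\tfrac13,\tfrac13),\quad(\tfrac12,\tfrac14,\tfrac14),\quad(\tfrac12,\tfrac13,\tfrac16),\quad(\tfrac16,\tfrac16,\tfrac23). \tag{2.6}$$

All of these are explicit. In (2.5) the number of branches of a motion is the degree of $T$ on the cyclic cover. Counting its poles gives
$$N=q\sum_{\mu_i<0}|\mu_i|. \tag{2.7}$$
The first four triples in (2.6) are the classical Schwarz–Christoffel maps with a trigonometric or elliptic inverse. The fifth is the pull-back of the fourth by $z\mapsto4z(1-z)$, and its motions have two branches.

## 3. Branching of the solutions

Let $C$ again be arbitrary and let $C'$ be its set of nonsingular points. Continue the inverse $T$ of a motion over $C'$. Its branches are permuted by a monodromy group $\Gamma$ of affine maps. A pair formed by a point $a\in C'$ and a branch $T_a$ at $a$ gives a germ $T_a^{-1}$ of the continued motion at the time $T_a(a)$. Distinct pairs give distinct germs.

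Suppose that the motion has only finitely many germs over each value of $t$. Then $\Gamma$ is discrete. Indeed, if distinct $\gamma_n\in\Gamma$ tended to the identity, every $\gamma_nT_a$ with $n$ large would take the value $T_a(a)$ near $a$.

If $\Gamma$ contains nontrivial translations, they form a lattice of rank one or two. The linear parts of $\Gamma$ preserve this lattice, so it has finite index in $\Gamma$.

Otherwise $\Gamma$ is abelian and fixes a point, which we take to be $T=0$. As a discrete subgroup of $\mathbb C^*$ it is either finite or has a subgroup of finite index generated by $T\mapsto cT$ with $|c|\ne1$. In the latter case no branch vanishes on $C'$, for then infinitely many would vanish at the same point.

In every case there is a subgroup $\Gamma_0$ of finite index which leaves invariant one of the functions
$$T,\qquad e^{\lambda T},\qquad \wp(T),\qquad \wp(\log T)\ \text{ with }2\pi i\text{ a period}, \tag{3.1}$$
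and each fibre of that function consists of at most two orbits of $\Gamma_0$. On the finite cover of $C'$ defined by $\Gamma_0$ the function is single-valued and meromorphic, and it takes each value finitely often. By Picard's theorem it has no essential singularity at the punctures, so it is algebraic in $z$.

Conversely the functions (3.1) are single-valued in $T$. We have shown:

*A motion has finitely many branches if and only if one of the functions (3.1) is algebraic in $z$ for some affine coordinate. In particular the structure is then explicit.*

## 4. Algebraic relations among the solutions

Throughout this section the structures are not explicit.

### 4.1 Correspondences between two structures

Let $\mathcal F$ be the function field of $C$ and $\overline{\mathcal F}$ its algebraic closure. We identify functions and forms with their pull-backs to finite covers. For nonconstant $w\in\overline{\mathcal F}$ put
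$$r[w]=\frac{T_{ww}}{T_w}=\frac{rw_z-w_{zz}}{w_z^2}\in\overline{\mathcal F}. \tag{4.1}$$
For two structures we call an isomorphism $\sigma:\overline{\mathcal F}_2\to\overline{\mathcal F}_1$ over $\mathbb C$ *affine* if $\sigma(r_2[w])=r_1[\sigma w]$ for all $w$. It suffices to check this for $w=z_2$. With $\sigma$ omitted and $\partial=d/dz_1$ the condition reads
$$\partial^2z_2+r_2(\partial z_2)^2=r_1\,\partial z_2. \tag{4.2}$$
Affine isomorphisms preserve the properties of being additive and of being multiplicative. We shall show that they have only finitely many restrictions to $\mathcal F_2$.

A structure of rank one has a *companion* on $C$, whose affine coordinate is $s$. The companion is additive and not explicit. An affine isomorphism of multiplicative structures gives $T_2=aT_1+b$, where both $dT_i/T_i$ are algebraic. If $b\ne0$, then $T_1$ would be algebraic. So $b=0$ and the isomorphism is affine for the companions. It is therefore enough to consider additive structures and structures of rank two.

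We use two classical facts about a compact Riemann surface $X$ [14]. There is a meromorphic form with any prescribed principal parts whose residues have sum zero. There is a unique holomorphic form whose periods have prescribed real parts.

Let $\Sigma\subset X$ be finite and let $h:H_1(X\setminus\Sigma,\mathbb Z)\to\mathbb R$ be a homomorphism. By these facts there is a unique form $\theta[h]$, holomorphic off $\Sigma$, with at most simple poles and purely imaginary residues, such that
$$\operatorname{Re}\int_c\theta[h]=h(c)\quad\text{for every cycle }c. \tag{4.3}$$
By uniqueness $\theta[h]$ is real-linear in $h$, is unaffected by enlarging $\Sigma$ and commutes with pull-back. We now attach a set $V$ of forms to the structure.

*Rank two.* Let $\chi$ be the monodromy of $dT$, which is a character with values in $\mathbb C^*$. Let $\theta_0$ be the unique form without residues and with purely imaginary periods such that $r\,dz-\theta_0$ has at most simple poles. It does not depend on $z$, because $r[w]\,dw=r\,dz-d\log w_z$, and it commutes with pull-back. Let $V$ consist of $\theta_0$ and of the forms $\theta[\ell\circ\chi]$ for all group homomorphisms $\ell:\mathbb C^*\to\mathbb R$.

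Suppose that $V=\{0\}$. Then every value of $\chi$ is a root of unity, so $\chi$ has finite order. Also $r\,dz$ has only simple poles. A power of $T_z$ is therefore meromorphic on $C$, which contradicts rank two. So $V$ contains a nonzero form.

*The additive case.* Let $X$ be a cover on which $dT$ is meromorphic. Let $V$ consist of the forms $\theta[h]$ with $h(c)=\ell(\int_c dT)$, for all additive maps $\ell:\mathbb C\to\mathbb R$. This set is unchanged by a rescaling of $T$. It is a real vector space whose dimension is the rank $j$ of the group of periods of $dT$. Suppose that $V\subset\mathbb C\,dT$, so that $j\le2$.

- If $j=0$, then $T$ is meromorphic on $X$.
- If $j=1$, then $dT$ has at most simple poles and a cyclic group of periods, so some $e^{\lambda T}$ is meromorphic on $X$.
- If $j=2$, every multiple of $dT$ has imaginary residues, so $dT$ is holomorphic. Its periods cannot lie on one real line. They therefore form a lattice, and $\wp(T)$ is meromorphic on $X$.

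Each of these is explicit. So $V$ contains a form which is not a constant multiple of $dT$.

In both cases define, for nonzero $\theta\in V$, a meromorphic function $\kappa_\theta$ by
$$d\log(dT/\theta)=\kappa_\theta\,\theta. \tag{4.4}$$
If $\kappa_\theta=0$, then $dT$ is a constant multiple of $\theta$. If $\kappa_\theta$ is a nonzero constant, then $\exp(\kappa_\theta\int\theta)$ is an affine coordinate and the structure is multiplicative. Both are impossible for the form found above. Hence some $\kappa_\theta$ is nonconstant.

Let $\mathcal F_0$ be the field generated over $\mathbb C$ by the nonconstant $\kappa_\theta$ and the corresponding $r[\kappa_\theta]$. It lies in the function field of $C$, or of $X$, so it is the function field of a compact surface $C_0$. The structure descends to $C_0$. The construction depends neither on $z$ nor on the cover used. Every affine isomorphism therefore induces an isomorphism between the two surfaces $C_0$ which preserves their structures.

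The automorphisms of $C_0$ which preserve its structure form a Zariski closed subgroup of the algebraic group $\operatorname{Aut}C_0$. If this subgroup were infinite, it would contain the flow of a nonzero holomorphic vector field. Such a field has the form $(aT+b)\partial_T$, so it is a multiple of $\partial_s$ with $s=T$ or $s=\log T$ for a suitable $T$. But a holomorphic field on a compact surface is $\partial_w$ or $\lambda w\partial_w$ on the sphere, or a constant field on a torus. Then $s$, some $e^{\lambda s}$ or $\wp(s)$ would be algebraic. The subgroup is therefore finite.

Finally $\mathcal F$ lies in a finite extension of $\mathcal F_0$, and an embedding of $\mathcal F_0$ has finitely many extensions to that field. We obtain:

*The affine isomorphisms between two structures which are not explicit have finitely many restrictions to $\mathcal F_2$. In particular one nonzero polynomial $\Phi$ satisfies $\Phi(z_1,\sigma z_2)=0$ for all of them.*

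### 4.2 The number of related solutions

Consider the group of affine automorphisms of $\overline{\mathcal F}$. It contains the Galois group over $\mathcal F$, so its fixed field $\mathcal F_*$ lies in $\mathcal F$. The orbit of $z$ is finite, so $z$ is algebraic over $\mathcal F_*$. We obtain a covering $\psi:C\to C_*$ of some finite degree $D$. Since $r[w]\in\mathcal F_*$ for nonconstant $w\in\mathcal F_*$, the structure descends to $C_*$.

Two related motions embed $\mathcal F$ in functions of $t$, and the two images have the same algebraic closure. The embeddings therefore differ by an automorphism of $\overline{\mathcal F}$. This automorphism is affine because $t$ is an affine coordinate for both. Hence two motions are related exactly when they have the same image under $\psi$, and each is related to $D$ motions.

To bound $D$, call a singular point of $C_*$ *conical* if it is a simple pole with exponent $1/k$ for an integer $k\ge2$. Give it the weight $\varepsilon=1-1/k$. Give every other point of $C_*$ the weight $\varepsilon$ equal to its pole order.

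A point of $C$ with pole order $m$ and ramification index $e$ over a point of weight $\varepsilon$ satisfies
$$m+e-1\ge e\varepsilon. \tag{4.5}$$
For $m\ge2$ this is an equality by the rule following (1.5). For $m=1$ it holds because $\varepsilon\le1$. For $m=0$ the exponent below is $1/e$ and there is again equality. The Riemann–Hurwitz formula now gives
$$2g-2+M\ge DE,\qquad E=2g_*-2+\sum\varepsilon, \tag{4.6}$$
where $g_*$ is the genus of $C_*$.

Suppose that every singular point of $C_*$ is conical. By (1.5), $C_*$ is then a torus without singular points, or a sphere with $k$ taking the values $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. On the torus $T$ is $w$ or $e^{\lambda w}$ in a flat coordinate. On the sphere $T$ is an elliptic integral of the first kind. These are explicit, so some singular point is not conical.

Now suppose that $E\le\frac13$. Then $g_*=0$, and the total pole order is at least three by Section 2.1. If the nonconical points had total order at least two, or if there were at least three conical points, we would have $E\ge\frac12$. So there are three simple poles, with exponents
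$$(1/k,\ 1/l,\ E),\qquad E=1-1/k-1/l.$$
The pair $(k,l)$ is one of $(2,2)$, $(2,3)$, $(2,4)$, $(2,5)$, $(2,6)$, $(3,3)$. All except $(2,5)$ occur in (2.6), and $(2,5)$ gives $E=\frac3{10}$. Thus $E\ge\frac3{10}$ in every case and
$$D\le\tfrac{10}3(2g-2+M). \tag{4.7}$$

When $g=0$ and $M=3$ we can say more. By (4.6) the value $D=3$ would require the exponents $(\frac12,\frac15,\frac3{10})$ on $C_*$. No point could have index five, so (4.5) would hold with the weight $\frac45$ replaced by $1$. Then (4.6) would give $1\ge\frac32$. Hence
$$D\le2\qquad\text{if } g=0,\ M=3. \tag{4.8}$$

The bound (4.7) is attained. The structure $(\frac12,\frac15,\frac3{10})$ is not explicit by Section 2.3. Pull it back by the icosahedral quotient map, which has degree $60$, with the indices $2,5,3$ over the three points. The result has $g=0$ and twenty simple poles of exponent $\frac9{10}$; it is the flat surface of the regular dodecahedron. The sixty lifts of a motion are related, and $60=\frac{10}3\cdot18$.

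This structure belongs to an equation (1.1). Put $x=\dot z$. Then $u=-r(z)$ and $f=-\ddot x/x^3$ are rational in $z$, and $dz=-du/F$. The form $dz$ has just one pole, of order two, so it is not a pull-back under a map of degree greater than one. The $z$-sphere is therefore the Riemann surface of $f$. This proves part 3 of the Theorem.

### 4.3 One solution over a differential field

We use the method of invariant differentials of Rosenlicht [6]. For differential fields $K\subset L$ the space $\Omega_{L/K}$ of differentials has dimension $\operatorname{trdeg}_KL$ over $L$. It carries an additive operator $\mathcal L$ such that
$$\mathcal L(a\,db)=\dot a\,db+a\,d\dot b \tag{4.9}$$
[8, Proposition 3.1]. Call a form *invariant* if $\mathcal L$ annihilates it. Invariant forms which are dependent over $L$ are dependent over $\mathbb C$. To see this, take a shortest relation, make one coefficient equal to $1$ and apply $\mathcal L$.

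We also need to transfer statements from a field $K\supset\mathbb C$ to $\mathbb C$. The structures and the polynomial $\Phi$ are defined over a countable algebraically closed subfield $\mathbb C_0$ of $\mathbb C$. Finitely many functions algebraic over $K(z)$ involve only a countable extension of $\mathbb C_0$, and this extension embeds in $\mathbb C$ over $\mathbb C_0$. The embedding extends to the functions, fixes $z$ and $r$, and commutes with $\partial/\partial z$. Two consequences follow.

- If $y_z+ry=0$ or (2.2) has a nonzero solution algebraic over $K(z)$, it has one algebraic over $\mathbb C(z)$. The structure is then additive (with $T_z=1/y$) or multiplicative, respectively.
- If $z_1,z_2$ are transcendental over $K$, are algebraically dependent over $K$ and satisfy (4.2), then $\Phi(z_1,z_2)=0$.

Evaluate a motion at a nonconstant $\tau\in K$. Write $z$ for the resulting function and $v$ for its derivative with respect to $\tau$, so that $\dot z=\dot\tau v$ and $\dot v=-\dot\tau rv^2$. In a finite extension $L$ of $K(z,v)$ containing $r$ put
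$$\alpha=\frac{dz}v,\qquad \beta=\frac{dv}v+r\,dz,\qquad \gamma=\alpha-\tau\beta. \tag{4.10}$$
Then $\mathcal L\alpha=\dot\tau\beta$ and $\mathcal L\beta=d(\dot v/v+r\dot z)=0$. So $\beta$ and $\gamma$ are invariant. Exterior differentiation over $K$ gives
$$d\beta=0,\qquad d\gamma=-\beta\wedge\gamma. \tag{4.11}$$

If $z$ is algebraic over $K$, so is $v$. Assume that $z$ is transcendental over $K$.

In rank one write $\omega=s_z\,dz$, enlarging $L$ to contain $s_z$. Along the motion $s_zv$ is a nonzero constant or $1/(\tau-t_0)$. Hence $v$ is algebraic over $K(z)$. Moreover $\mathcal L\omega=d(s_z\dot z)=0$, so $\omega$ is a nonzero invariant form.

In rank two suppose that $v$ is algebraic over $K(z)$. Then $a\gamma+b\beta=0$ with constants $a,b$ not both zero, that is,
$$a+(b-a\tau)(v_z+rv)=0.$$
If $a=0$, then $v$ solves $y_z+ry=0$. If $a\ne0$, then $(\tau-b/a)v$ solves (2.2). Both contradict rank two. Therefore:

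*Over any differential field $K$ containing $\tau$, the transcendence degree of $K(z,v)$ is $0$ or $\rho$.*

For equation (1.1) the fields $K(z,v)$ and $K(x,\dot x)$ have the same algebraic closure, by (1.2).

### 4.4 Several solutions

Suppose that (1.7) fails, and take a smallest subfamily for which it fails. By Section 4.3 it has at least two members. As in [8], adjoin all but the first two to $K$. By minimality these two still have transcendence degrees $\rho_1$ and $\rho_2$, while together they have less than $\rho_1+\rho_2$.

Apply Section 4.3 to each of them over the field generated by the other. Each is algebraic over that field. So $\rho_1=\rho_2$, and this is the transcendence degree of the field $L$ generated by both.

#### 4.4.1 Rank one

The invariant forms $\omega_1$ and $\omega_2$ lie in a space of dimension one, so $\omega_2=c\,\omega_1$ with $c\in\mathbb C^*$. Logarithmic differentiation with respect to $z_1$ turns this into (4.2) for the two companions. Hence $\Phi(z_1,z_2)=0$, where $\Phi$ is the polynomial of the companions.

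#### 4.4.2 Rank two

Now $\beta_1,\gamma_1$ is a basis of $\Omega_{L/K}$. There are constants such that
$$\beta_2=a\gamma_1+b\beta_1,\qquad \gamma_2=c\gamma_1+c'\beta_1.$$
By (4.11) the equation $d\beta_2=0$ gives $a=0$. Since $\beta_2,\gamma_2$ is also a basis, $bc\ne0$. The equation for $d\gamma_2$ gives $c=bc$. Thus $\beta_1=\beta_2$, or
$$d\log(v_1/v_2)+r_1dz_1-r_2dz_2=0. \tag{4.12}$$

If $z_1$ and $z_2$ were independent over $K$, then $y=v_1/v_2$ would be an algebraic solution of $\partial y/\partial z_1+r_1y=0$ with $K(z_2)$ as the field of coefficients. The first structure would be additive. So $z_1$ and $z_2$ are dependent over $K$ and $\alpha_1\wedge\alpha_2=0$. On the other hand
$$\alpha_2=c\alpha_1+(\tau_2-c\tau_1+c')\beta_1.$$
The last coefficient must vanish, and so $\partial z_2=cv_2/v_1$. Substitution in (4.12) gives exactly (4.2). Hence $\Phi(z_1,z_2)=0$, and part 2 of the Theorem is proved.

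### 4.5 Inaccessibility

Let $x$ be a nonradial solution. By Section 3 it has infinitely many branches, so it is not algebraic over $K_0$. If it were accessible, there would be a strongly normal step $K\subset K'$ with $x$ transcendental over $K$ and algebraic over $K'$. Such an extension has finite transcendence degree, and the fixed field of its group of differential automorphisms is $K$ [4, Ch. VI].

Some coefficient of the minimal polynomial of $x$ over $K'$ is transcendental over $K$, and therefore has an infinite orbit. Extending the automorphisms to the algebraic closure of $K'$, we obtain infinitely many conjugates of $x$. All are nonradial solutions which are transcendental over $K$. Any finite number of them can be realised as functions on a disc.

By Section 4.2 we can choose arbitrarily many which are pairwise unrelated. By Section 4.4 these are algebraically independent over $K$. This contradicts the finite transcendence degree of $K'$ and completes the proof of the Theorem.

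## 5. Analysis of the two-dimensional quadratic system

### 5.1 The general case

Let $P$ and $Q$ be quadratic forms and consider
$$\dot x=P(x,y),\qquad \dot y=Q(x,y),\qquad R=xQ-yP\not\equiv0. \tag{5.1}$$
For $z=y/x$ we have $\dot z=xR(1,z)$. Hence $\ddot z+r\dot z^2=0$ with
$$r=-\frac{P(1,z)+\partial_zR(1,z)}{R(1,z)}. \tag{5.2}$$
The nonradial solutions, those whose direction is not constant, correspond one to one to the motions through $x=\dot z/R(1,z)$ and $y=zx$. Sections 3 and 4 therefore apply.

The pole order in each direction is at most the multiplicity of that direction as a zero of $R$. So $M\le3$ and Section 2 covers every system (5.1). At a simple zero $\mu=-P(1,z)/\partial_zR(1,z)$. If $\mu\ne0$, the resonances of the radial solution in that direction are $-1$ and $1/\mu$.

Suppose that the system is not explicit. Then $M=3$, the polar divisor of the structure is the divisor of $R$, and $D\le2$ by (4.8). We have $D=2$ exactly when a Möbius involution preserves the structure. By (2.3) and (2.4) this means that $T_z=e^{z^2}$, or that there are three simple poles with two equal exponents.

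Such an involution is induced by a unique linear map $S$ with $R\circ S=(\det S)R$. A curve is a nonradial solution exactly when $y/x$ is a motion and $x\dot y-y\dot x=R(x,y)$. Both conditions are preserved by $S$, so $S$ is a symmetry of (5.1). We obtain:

*The system (5.1) is explicit exactly when $M\le2$ or it has three simple poles with the exponents (2.5) or (2.6). Its solutions have finitely many branches in exactly these cases, with the exception of $T=e^z$ and of $T=z^\mu$ with $\mu$ irrational. For every other system, distinct nonradial solutions are independent in the sense of (1.7) over every accessible field, unless $S$ exists and exchanges two of them.*

Calogero, Conte and Leyvraz [15] found the algebraic families and the two-valued elliptic system, and left the necessity of their conditions open. The statement above gives the necessary and sufficient conditions. Halburd [16] settled finite branching for first order equations which correspond to rational exponents, one of them equal to $0$ or $\frac12$. His lists agree with ours.

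### 5.2 The case of quadratic $f$

The equation
$$x\ddot x+a\dot x^2+bx^2\dot x+cx^4=0 \tag{5.3}$$
of [1, Section 2.3] is a system (5.1) in $x$ and $y=\dot x/x$. Put $\Delta^2=b^2-4(a+2)c$. When $(a+2)\Delta\ne0$ the exponents are
$$\frac{a+1}{a+2},\qquad \frac{1\pm b/\Delta}{2(a+2)}. \tag{5.4}$$
For the example $a=-\frac32$, $c=\frac38b^2\ne0$, which is left in implicit form in [1], they are $(-1,3,-1)$. This is in neither (2.5) nor (2.6), so none of its nonradial solutions is accessible.

### 5.3 The case of linear $f$

For
$$\ddot x+2ax\dot x+2bx^3=0 \tag{5.5}$$
the exponents are $\frac12$ and $\frac14(1\pm\delta)$, where $\delta=a/\sqrt{a^2-4b}$. When $a^2=4b\ne0$ we have instead the second structure in (2.3) with $\mu=\frac12$. So (5.5) is explicit exactly when
$$ab=0,\qquad b=-2a^2\qquad\text{or}\qquad b=\frac{2k(2k-1)}{(4k-1)^2}\,a^2,\quad k=1,2,\dots \tag{5.6}$$
In the last family, which was found in [1], the solutions have exactly $2k-1$ branches. The second implicit family of [1], $\delta=4k+1$ with $k\ge1$, is never explicit.

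Two exponents coincide only in explicit cases, so the symmetry $S$ does not arise. Thus, *outside (5.6), any number of distinct nonradial solutions of (5.5) are algebraically independent over every accessible field. If $\delta\notin\mathbb Q$ or $a^2=4b$, they are independent together with their first derivatives.*

## 6. Comment

1. The connection between the Painlevé property and explicit integration noted in [1] holds throughout the class in a stronger form. One nonradial solution with finitely many branches forces a closed form (1.6) for all solutions.

2. Rank two is the usual case. For rational $f$ with $M\ge3$ it holds whenever some exponent is irrational and none is an integer greater than one. By Section 4.3 the solutions then remain inaccessible even if solutions of arbitrary first order algebraic equations are admitted as further steps.

3. The proofs use only the affine structure. They apply equally to homogeneous planar systems of any degree and to the inverses of Schwarz–Christoffel maps and of the incomplete beta, incomplete gamma and error functions. Section 4.1 shows that, outside the explicit cases, these functions have no analogue of the infinitely many modular equations of the $j$-function.

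4. The solution $x=0$, $y=1/(t-t_0)$, whose interpretation is left open in [1], is the radial solution in the direction $u=\infty$. It belongs to the exponent $\frac12$ of (5.5). The scalar equation does not show it because $y=\dot x/x$ is undefined on $x=0$.

5. For $M\le3$ on the sphere, explicitness is read off from the pole orders and exponents. For general algebraic $f$ we give no decision procedure, since the question includes that of reducing an abelian integral to an elliptic one.
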